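\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\title{\textbf{A Dual Banach Space without a Fundamental Biorthogonal System}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lor}{}
\renewcommand{\lor}{\vee}
\newcommand{\lnorm}[1]{\|#1\|_{2,1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{df}[thrm]{Definition}
\newtheorem{claim}{Claim}

\begin{document}
\maketitle

\begin{abstract}
Dodos, Lopez-Abad and Todorcevic \cite{DLT} asked how long a Schauder basis a quotient of a given Banach space can have. For dual spaces length $\omega$ is always possible, by a theorem of Argyros, Dodos and Kanellopoulos. We show in ZFC that no uncountable length can be guaranteed, even when the dual is nonseparable. We construct a separable space $X$ with nonseparable dual such that, whenever two closed subspaces of $X^*$ have dense sum, the quotient by one of them is separable. Two corollaries follow. First, neither $X^*$ nor any of its nonseparable quotients has a fundamental biorthogonal system. Second, the same holds for an isomorphic predual of the Lorentz space $\ell_{2,1}(2^{\aleph_0})$.
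\end{abstract}

\section{Introduction}

\begin{df}
A family $(x_\gamma,f_\gamma)_{\gamma\in\Gamma}$ in $E\times E^*$, where $E$ is a Banach space, is a \emph{biorthogonal system} if $f_\gamma(x_\gamma)=1$ and $f_\gamma(x_\delta)=0$ for $\gamma\neq\delta$. It is \emph{fundamental} if the $x_\gamma$ span a dense subspace of $E$.
\end{df}

Thus $E$ has a fundamental biorthogonal system exactly when it is the closed span of a set from which no element can be removed. Every separable space has such a system, and every long (that is, transfinite) Schauder basis gives one. In general, existence is a question about quotients. The first result of this kind is due to Davis and Johnson \cite{DJ}, and the final form is the following.

\begin{thrm}\label{PlichkoThm} (A. Plichko, see \cite[Chapter 4]{HMVZ})
An infinite-dimensional Banach space $E$ has a fundamental biorthogonal system if and only if some quotient of $E$ of density $\dens E$ has a long Schauder basis.
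\end{thrm}

Problem 16 of \cite{DLT} asks for the longest Schauder basis that a quotient of a given space can have. At length $\omega$ this is the separable quotient problem, which a recent preprint \cite{OAI} shows to be independent of ZFC, relative to a measurable cardinal. At length $\omega_1$ the main positive result is

\begin{thrm} (S. Todorcevic, \cite{To06})
Under Martin's Maximum, every Banach space of density $\aleph_1$ has a quotient with a Schauder basis of length $\omega_1$.
\end{thrm}

Several spaces without fundamental biorthogonal systems are known. Plichko, and Godun and Kadets, showed that the space $\ell_\infty^c(\Gamma)$ of bounded countably supported functions is one when $|\Gamma|>\cont=2^{\aleph_0}$. Kunen constructed another under the Continuum Hypothesis (see \cite{HMVZ} for both). A nonseparable $C(K)$ space of Dow, Junnila and Pelant \cite{DJP} is a further example in ZFC. None of these is a dual space. They also share one obstruction: no operator into a space $c_0(\Lambda)$ has range of full density.

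For dual spaces the known results are positive. Duals of Asplund spaces, the spaces $C(K)^*$ and the spaces $\ell_\infty(\Gamma)$ all have fundamental biorthogonal systems (see the account in \cite{DHR}). By a theorem of Stegall \cite{St}, a nonseparable dual of a separable space has a biorthogonal system of size $\cont$. The strongest general result is

\begin{thrm}\label{ADKThm} (S. Argyros, P. Dodos and V. Kanellopoulos, \cite{ADK})
Every infinite-dimensional dual Banach space has an infinite-dimensional quotient with a Schauder basis. If $E$ is separable, $E$ does not contain $\ell_1$ and $E^*$ is nonseparable, then $E^*$ has a bounded biorthogonal system of size $\cont$ whose functionals form an unconditional family with $0$ as its only weak$^*$ accumulation point.
\end{thrm}

So the obstruction above is absent from these duals. This leaves two questions. Does every dual space have a fundamental biorthogonal system? Does every nonseparable dual at least have a quotient with an uncountable basis? To our knowledge both were open. Our main result (theorem \ref{MainTheorem}) answers both in the negative.

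\begin{thrm}\label{MainIntro}
There is a separable Banach space $X$ with nonseparable dual and the following property. If $M_0,M_1$ are closed subspaces of $X^*$ such that $X^*/M_0$ and $X^*/M_1$ are nonseparable, then $X^*/\overline{M_0+M_1}$ has density $\cont$.
\end{thrm}

We draw two consequences (corollaries \ref{NoSystem}, \ref{Predual} and \ref{HigherDuals}).

\begin{thrm}
No nonseparable quotient of $X^*$, including $X^*$ itself, has a fundamental biorthogonal system or a long Schauder basis. For every $n\ge1$ there is a nonseparable $n$-th dual with the same property.
\end{thrm}

\begin{thrm}
There is a nonseparable Banach space $Y$ whose dual is weakly compactly generated and has a symmetric basis of size $\cont$, such that no nonseparable quotient of $Y$ has a fundamental biorthogonal system.
\end{thrm}

The space $X$ does not contain $\ell_1$, while $X^{**}$ does. Theorem \ref{Positive} shows that every separable counterexample must have both features.

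The construction uses several known ideas. The norm is of the type introduced by Hagler \cite{Ha}, and the description of a bidual by limits along branches goes back to Lindenstrauss and Stegall \cite{LS}. The coding by lacunary weights is that of Maurey and Rosenthal \cite{MR}, which was used in tree spaces by Gowers \cite{Go} and by Argyros and Tolias \cite{AT}. The conclusion of theorem \ref{MainIntro} is a version, modulo separable spaces, of Ferenczi's quotient indecomposability \cite{Fe}. The additional step here is to apply the coding to the branch functionals themselves. Each branch codes sequences of other branches and carries its own set of weights, and this is repeated through infinitely many ranks.

\section{Preliminary work}

All spaces are real and we work in ZFC. We write $\omega=\{0,1,\dots\}$ and $\NN=\{1,2,\dots\}$. Let $T=2^{<\omega}$ be the dyadic tree, $C=2^\omega$ the Cantor set and $\zero\in C$ the zero sequence. For $s\in T$, let $|s|$ be its length and $[s]$ the set of $b\in C$ that extend $s$.

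For an infinite set $\Gamma$, the Lorentz space $\ell_{2,1}(\Gamma)$ consists of the functions $d:\Gamma\to\RR$ with
\[\lnorm{d}=\sup\Big\{\sum_{i=1}^m i^{-1/2}|d(\gamma_i)| : \gamma_1,\dots,\gamma_m\in\Gamma\text{ distinct}\Big\}<\infty.\]
Such a $d$ lies in $c_0(\Gamma)$, so it has countable support. If $d^*=(d^*_i)_{i\ge1}$ is the nonincreasing rearrangement of $|d|$, then $\lnorm d=\sum_i i^{-1/2}d_i^*$. The finitely supported functions are dense. In particular, $\ell_{2,1}(\NN)$ is separable.

For a nonincreasing sequence $g\ge0$ in $\ell_{2,1}(\NN)$ and $k\in\NN$, put
\[\sigma_k(g)=k^{-1/2}(g_1+\dots+g_k).\]
Changing the order of summation gives
\begin{equation}\label{sigmasum}
\sum_{p\ge1}\sigma_{16^p}(g)=\sum_i g_i\sum_{p\ge1,\ 16^p\ge i}4^{-p}\le\frac43\lnorm g.
\end{equation}
Let $K=\{16^{j^2}:j\in\NN\}$, so that $\sum_{k\in K}k^{-1/2}\le1/3$. Fix an injection $\kappa:T\to K$ and call $\kappa(s)$ the \emph{weight} of $s$. Put
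\[\rho(b,n)=\sum_{m\ge n}\kappa(b|m)^{-1/2}.\]
For each $b\in C$, $\rho(b,n)\to0$ as $n\to\infty$.

\begin{df}\label{ActiveDef}
Points $b_1,\dots,b_m\in C$ are \emph{$n$-separated} if $b_1|n,\dots,b_m|n$ are pairwise distinct. The \emph{rank} of $b\in C$ is $r(b)=\min\{j:b(j)=1\}$, with $r(\zero)=\infty$. For $n\in\omega$ and $i\in\NN$ define $b^{n,i}\in C$ by
\[b^{n,i}(p)=b(2^{n+1}3^i5^p),\qquad p\in\omega.\]
We say that $n$ is \emph{active} for $b$ if
\begin{itemize}
\item $r(b)<n$, and
\item the points $b^{n,i}$, $1\le i\le\kappa(b|n)$, are distinct and have rank less than $r(b)$.
\end{itemize}
In that case $\lambda(b,n)$ is the least $l>n$ for which these points are $l$-separated.
\end{df}

No $n$ is active for $\zero$ or for a point of rank $0$. For $s\in T$ with $|s|=n$ and for $l>n$, the set
\[U_{s,l}=\{b\in[s]: n\text{ is active for }b\text{ and }\lambda(b,n)=l\}\]
is clopen, since membership depends only on $b|n$ and on $b^{n,i}|l$ for $i\le\kappa(s)$.

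\begin{df}
Let $e_t\in\RR^T$ be the indicator of $\{t\}$. For $b\in C$ and $n\in\omega$, define $y_{b,n},z_{b,n}\in\RR^T$ by requiring that $y_{b,n}(t)=0$ when $n>|t|$, and that
\begin{align}
y_{b,n}&=e_{b|n}+z_{b,n}+y_{b,n+1},\label{recursion}\\
z_{b,n}&=\begin{cases}\displaystyle \kappa(b|n)^{-1/2}\sum_{i=1}^{\kappa(b|n)}y_{b^{n,i},\,\lambda(b,n)}&\text{if $n$ is active for $b$,}\\ 0&\text{otherwise.}\end{cases}\label{block}
\end{align}
\end{df}

For fixed $t$ this is a downward recursion on $n\le|t|$, because $\lambda(b,n)>n$. Since the sets $U_{s,l}$ are clopen and only those with $l\le|t|$ contribute, the same recursion shows that $b\mapsto y_{b,n}(t)$ is continuous. Note also that $y_{b,n}(t)=e_{b|n}(t)$ when $|t|=n$.

\begin{df}\label{SpaceDef}
Let $P_n$ be the set of sequences $\xi=(\varepsilon_i,b_i)_{i=1}^m$, where $1\le m\le2^n$, $\varepsilon_i=\pm1$ and $b_1,\dots,b_m$ are $n$-separated. For $\xi\in P_n$ put
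\[w_\xi=\sum_{i=1}^m\varepsilon_i\,i^{-1/2}\,y_{b_i,n}.\]
Let $P$ be the topological sum of the compact metrizable spaces $P_n$. The space $X$ is the completion of $c_{00}(T)$ under the norm
\[\|x\|=\sup_{\xi\in P}|\langle w_\xi,x\rangle|.\]
\end{df}

To see that this is a norm, let $x\neq0$ and let $t$ have maximal length in the support of $x$. The function $\xi\mapsto\langle w_\xi,x\rangle$ is continuous and vanishes on $P_n$ for $n>|t|$. It is not zero, since $\langle y_{b,|t|},x\rangle=x(t)$ for $b\in[t]$. Thus $X$ is a separable Banach space, isometric to a subspace of $C_0(P)$.

Each $y_{b,n}$ belongs to the unit ball of $X^*$, and $b\mapsto y_{b,n}$ is weak$^*$ continuous. By (\ref{recursion}) and (\ref{block}), the $z_{b,n}$ and the $e_t$ also belong to $X^*$. We put
\[N=\overline{\spn}\{e_t:t\in T\}\subset X^*.\]
The aim of this section is to identify $N^\perp\subset X^{**}$ with $\ell_{2,1}(C)$.

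\begin{lem}\label{SpanLemma}
The functionals $y_{b,n}$ span a norm dense subspace of $X^*$.
\end{lem}
\begin{proof}
Let $V$ be their closed span. It contains $N$. For a finite signed Borel measure $\nu$ on $C$, let $y_{\nu,n}$ be the weak$^*$ integral $\int y_{b,n}\,d\nu(b)$. Then $\|y_{\nu,n}\|\le\|\nu\|$.

\begin{claim}\label{Atomless}
If $\nu\ge0$ has no atoms, then $\|y_{\nu,n}\|\to0$ as $n\to\infty$.
\end{claim}
\begin{proof}[Proof of claim]
Let $\|x\|\le1$ and $m\in\NN$. For $|s|=n$ put $\alpha_s=\max_{b\in[s]}|\langle y_{b,n},x\rangle|$, so $\alpha_s\le1$. Fewer than $m$ of the $\alpha_s$ exceed $m^{-1/2}$, since otherwise $\|x\|>m^{-1/2}\sum_{i\le m}i^{-1/2}\ge1$. As $|\langle y_{\nu,n},x\rangle|\le\sum_s\alpha_s\nu([s])$, we get
\[\|y_{\nu,n}\|\le m\max_{|s|=n}\nu([s])+m^{-1/2}\nu(C).\]
The maximum tends to $0$, because $C$ is compact and $\nu$ has no atoms. Let $n\to\infty$ and then $m\to\infty$.
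\end{proof}

\begin{claim}\label{AllMeasures}
$y_{\nu,n}\in V$ for all $\nu$ and $n$.
\end{claim}
\begin{proof}[Proof of claim]
This is clear for purely atomic measures. By decomposing $\nu$, it suffices to treat atomless measures $\nu\ge0$ concentrated on the points of one finite rank $j$. We use induction on $j$.

For $|s|=n$, $l>n$ and $i\le\kappa(s)$, let $\nu_{s,l,i}$ be the image of $\nu|_{U_{s,l}}$ under $b\mapsto b^{n,i}$. It has mass $\nu(U_{s,l})$ and is concentrated on the points of rank less than $j$. Integrating (\ref{recursion}) gives
\[y_{\nu,n}-y_{\nu,n+1}=\sum_{|s|=n}\nu([s])e_s+\sum_{|s|=n}\ \sum_{l>n}\kappa(s)^{-1/2}\sum_{i=1}^{\kappa(s)}y_{\nu_{s,l,i},\,l}.\]
The series converges absolutely, since the sets $U_{s,l}$ are disjoint. Its terms lie in $V$ by the inductive hypothesis, and they vanish if $j=0$. Hence $y_{\nu,n}-y_{\nu,p}\in V$ for all $p>n$. Now apply claim \ref{Atomless}.
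\end{proof}

Let $x^*\in X^*$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\mu$ on $P$ with
\begin{equation}\label{Riesz}
\|\mu\|=\|x^*\|\quad\text{and}\quad\langle x^*,x\rangle=\int_P\langle w_\xi,x\rangle\,d\mu(\xi)\quad\text{for all }x\in X.
\end{equation}
So $x^*$ is the norm convergent sum of the weak$^*$ integrals $\int_{P_n}w_\xi\,d\mu$. Split $P_n$ into the finitely many pieces on which $m$ and the signs are constant, and take the images of $\mu$ under the coordinate maps $\xi\mapsto b_i$. This writes each integral as a finite linear combination of functionals $y_{\nu,n}$. By claim \ref{AllMeasures}, $x^*\in V$.
\end{proof}

The next lemma is our basic estimate. It uses the fact that separated branches have no weight in common from the level of separation on.

\begin{lem}\label{BasicLemma}
Let $h\in X^{**}$, let $v:C\times\omega\to\RR$, and let $g\ge0$ be a nonincreasing sequence in $\ell_{2,1}(\NN)$. Assume that
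\begin{enumerate}
\item[(i)] $\sum_{i=1}^m|v(b_i,n)|\le g_1+\dots+g_m$ whenever $b_1,\dots,b_m$ are $n$-separated, and
\item[(ii)] $|h(y_{b,n})-v(b,n)|\le\sum_{p\ge n}|h(z_{b,p})|$ for all $b$ and $n$.
\end{enumerate}
Then for all $b$ and $n$,
\begin{equation}\label{estA}
|h(z_{b,n})|\le\sigma_{\kappa(b|n)}(g)+2\lnorm g\,\kappa(b|n)^{-1/2},
\end{equation}
and for all $n$-separated $b_1,\dots,b_m$,
\begin{equation}\label{estB}
\sum_{i=1}^m|h(y_{b_i,n})-v(b_i,n)|\le2\lnorm g.
\end{equation}
\end{lem}
\begin{proof}
Put $\tau_k=\sigma_k(g)+2\lnorm g\,k^{-1/2}$. By (\ref{sigmasum}),
\[\sum_{k\in K}\tau_k\le\Big(\frac43+\frac23\Big)\lnorm g=2\lnorm g.\]
Suppose that $b_1,\dots,b_m$ are $n$-separated and that (\ref{estA}) holds for each of them at every level. The nodes $b_i|p$, for $i\le m$ and $p\ge n$, are distinct, and so are their weights. By (ii), the left side of (\ref{estB}) is at most $\sum_{k\in K}\tau_k$. Thus (\ref{estB}) holds for these points.

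It remains to prove (\ref{estA}), which we do by induction on $r(b)$. It is trivial when $n$ is not active for $b$, and this covers rank $0$ and the point $\zero$. Let $n$ be active for $b$, and put $k=\kappa(b|n)$ and $l=\lambda(b,n)$. The points $b^{n,1},\dots,b^{n,k}$ are $l$-separated and have smaller rank than $b$. By the inductive hypothesis and the previous paragraph, they satisfy (\ref{estB}) at level $l$. Together with (i), this gives
\[|h(z_{b,n})|\le k^{-1/2}\big(g_1+\dots+g_k+2\lnorm g\big)=\tau_k.\qedhere\]
\end{proof}

We will use the theorem of Odell and Rosenthal \cite{OR}. It says that the following are equivalent for a separable Banach space $E$: $E$ does not contain $\ell_1$; $|E^{**}|\le\cont$; every element of $E^{**}$ is the weak$^*$ limit of a sequence from $E$.

\begin{thrm}\label{Structure}
The space $X$ does not contain $\ell_1$. Moreover:
\begin{enumerate}
\item For $h\in N^\perp$ and $b\in C$, the limit $d_h(b)=\lim_nh(y_{b,n})$ exists, and
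\begin{equation}\label{expansion}
h(y_{b,n})=d_h(b)+\sum_{p\ge n}h(z_{b,p}).
\end{equation}
The estimates (\ref{estA}) and (\ref{estB}) hold with $v(b,n)=d_h(b)$ and $g=d_h^*$.
\item The map $h\mapsto d_h$ is an isomorphism of $N^\perp$ onto $\ell_{2,1}(C)$, with
\[\lnorm{d_h}\le\|h\|\le3\lnorm{d_h}.\]
\end{enumerate}
\end{thrm}
\begin{proof}
At first let $d_h(b)$ denote the limit of $h(y_{b,n})$ along a fixed free ultrafilter on $\omega$. Distinct points $b_1,\dots,b_m$ are $n$-separated for all large $n$, and then $\sum_ii^{-1/2}|h(y_{b_i,n})|\le\|h\|$. Hence $\lnorm{d_h}\le\|h\|$.

Since $h$ vanishes on $N$, (\ref{recursion}) gives
\[h(y_{b,n})-h(y_{b,q})=\sum_{n\le p<q}h(z_{b,p})\qquad(q>n).\]
So lemma \ref{BasicLemma} applies with $v(b,n)=d_h(b)$ and $g=d_h^*$. By (\ref{estA}), the series $\sum_ph(z_{b,p})$ converges absolutely. This proves part 1. By (\ref{estB}),
\begin{equation}\label{onW}
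|h(w_\xi)|\le3\lnorm{d_h}\quad\text{for all }\xi\in P.
\end{equation}

If $d_h=0$, then $h=0$ by (\ref{onW}) and lemma \ref{SpanLemma}. Hence $|N^\perp|\le|\ell_{2,1}(C)|=\cont$. The space $X^{**}/N^\perp$ is the dual of the separable space $N$, so it too has cardinality at most $\cont$. Therefore $|X^{**}|\le\cont$. By the Odell--Rosenthal theorem, $X$ does not contain $\ell_1$, and each $h\in N^\perp$ is the weak$^*$ limit of a sequence from $X$. This sequence is bounded. Applying dominated convergence in (\ref{Riesz}), we get $h(x^*)=\int_Ph(w_\xi)\,d\mu(\xi)$. So (\ref{onW}) gives $\|h\|\le3\lnorm{d_h}$.

The range of $h\mapsto d_h$ is now known to be closed. It remains to show that it contains the indicator $\one_a$ of every point $a\in C$. Let $x_t\in X\subset X^{**}$ be the unit vector at $t\in T$. Put $v_t(b,n)=1$ if $b\in[t]$ and $n\le|t|$, and $v_t(b,n)=0$ otherwise. By (\ref{recursion}),
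\[\langle y_{b,n},x_t\rangle=v_t(b,n)+\sum_{p\ge n}\langle z_{b,p},x_t\rangle.\]
So lemma \ref{BasicLemma} applies to $x_t$ and $v_t$, with $g=(1,0,0,\dots)$. From (\ref{estB}) we get $\|x_t\|\le3$, and from (\ref{estA}) we get
\[|\langle y_{b,n},x_t\rangle-v_t(b,n)|\le3\rho(b,n).\]
Let $h$ be a weak$^*$ cluster point of $(x_{a|q})_{q\in\omega}$. Then $h\in N^\perp$ and $|h(y_{b,n})-\one_a(b)|\le3\rho(b,n)$ for all $b$ and $n$. Hence $d_h=\one_a$.
\end{proof}

From now on $h_b$ denotes the unique element of $N^\perp$ with $d_{h_b}=\one_b$. It has norm at most $3$.

\begin{cor}\label{Biorth}
If $r(a)\le r(b)<\infty$, then $h_b(y_{a,n})=\one_b(a)$ for all $n$. In particular, $X^*$ and $X^*/N$ have density $\cont$.
\end{cor}
\begin{proof}
Use induction on $r(a)$. Each $z_{a,p}$ is a linear combination of functionals $y_{a',l}$ with $r(a')<r(a)$, and hence with $a'\neq b$. So $h_b(z_{a,p})=0$, and (\ref{expansion}) gives the formula. It follows that the images in $X^*/N$ of the functionals $y_{a,0}$ with $r(a)=0$ are at mutual distance at least $1/3$. Finally, $|X^*|=\cont$ because $X$ is separable.
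\end{proof}

\section{Main Result}

We keep the notation of the previous section. We will show that if $X^*/M$ is nonseparable, then $M^\perp$ contains $h_b$ for every $b$ of sufficiently high finite rank that codes a certain sequence infinitely often. A single $b$ can do this for two subspaces at once.

\begin{df}\label{RegularDef}
A closed subspace $M\subset X^*$ is \emph{thin} if $X^*/M$ is nonseparable. A sequence $(f_q)_{q\in\NN}$ in $N^\perp$ is \emph{regular}, with \emph{marked points} $a_q\in C$ and \emph{envelope} $g$, if
\begin{itemize}
\item the functions $d_{f_q}$ have pairwise disjoint supports,
\item $d_{f_q}(a_q)=1$ for all $q$, and $\sup_qr(a_q)<\infty$, and
\item $g\in\ell_{2,1}(\NN)$ is nonincreasing, and $d_{f_q}^*\le g$ pointwise for all $q$.
\end{itemize}
\end{df}

The marked points are distinct, because the supports are disjoint.

\begin{lem}\label{FindRegular}
If $M$ is thin, then $M^\perp$ contains a regular sequence.
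\end{lem}
\begin{proof}
We choose $f_\alpha\in M^\perp\cap N^\perp$ and $a_\alpha\in C$ by recursion on $\alpha<\omega_1$. At stage $\alpha$ the set
\[S_\alpha=\{\zero\}\cup\bigcup_{\beta<\alpha}\supp d_{f_\beta}\]
is countable. Since $M$ is thin, some $f_\alpha\neq0$ in $X^{**}$ vanishes on $M$, on $N$, and on all $y_{b,n}$ with $b\in S_\alpha$. Then $d_{f_\alpha}$ vanishes on $S_\alpha$, and it is not zero by theorem \ref{Structure}. Choose $a_\alpha$ in its support, and rescale $f_\alpha$ so that $d_{f_\alpha}(a_\alpha)=1$.

As $a_\alpha\neq\zero$, there is an uncountable $A\subset\omega_1$ on which $r(a_\alpha)$ has a constant finite value. The space $\ell_{2,1}(\NN)$ is separable. So it has a point $g^0$ each of whose neighborhoods contains $d^*_{f_\alpha}$ for uncountably many $\alpha\in A$. Choose distinct $\alpha_q\in A$ with $\lnorm{d^*_{f_{\alpha_q}}-g^0}\le2^{-q}$. The sequence
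\[|g^0|+\sum_q|d^*_{f_{\alpha_q}}-g^0|\]
belongs to $\ell_{2,1}(\NN)$ and dominates every $d^*_{f_{\alpha_q}}$. Its nonincreasing rearrangement is therefore an envelope for $(f_{\alpha_q})_q$.
\end{proof}

\begin{lem}\label{Averages}
Let $(f_q)$ be regular with envelope $g$. For $k\in K$ put
\[u_k=k^{-1/2}(f_1+\dots+f_k),\qquad D_k=d_{u_k},\qquad\eta_k=\sum_{k'\in K\setminus\{k\}}\sigma_{k'}(D_k^*).\]
Then $\|D_k\|_\infty\le g_1k^{-1/2}$, $\lnorm{D_k}\le2\lnorm g$, and $\eta_k\to0$ as $k\to\infty$ in $K$.
\end{lem}
\begin{proof}
Each $|d_{f_q}|$ exceeds $g_p$ at no more than $p-1$ points, and the supports are disjoint. Hence
\begin{equation}\label{dilation}
(D_k^*)_i\le k^{-1/2}g_p\quad\text{for }(p-1)k<i\le pk.
\end{equation}
This gives the first inequality. The second follows from (\ref{dilation}) and
\[\sum_{(p-1)k<i\le pk}i^{-1/2}\le2k^{1/2}\big(\sqrt p-\sqrt{p-1}\big)\le2k^{1/2}p^{-1/2}.\]

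Now let $k=16^{j^2}$ and $k'\in K$. If $k'<k$, then $k=16^pk'$ with $p\ge2j-1$, and
\[\sigma_{k'}(D_k^*)\le g_1(k'/k)^{1/2}=g_14^{-p}.\]
If $k'>k$, then $k'=16^pk$ with $p\ge2j+1$, and (\ref{dilation}) gives $\sigma_{k'}(D_k^*)\le\sigma_{16^p}(g)$. Therefore
\[\eta_k\le g_1\sum_{p\ge2j-1}4^{-p}+\sum_{p\ge2j+1}\sigma_{16^p}(g).\]
By (\ref{sigmasum}), this tends to $0$ as $j\to\infty$.
\end{proof}

\begin{lem}\label{Limit}
Let $(f_q)$ be regular with marked points $(a_q)$. Let $b\in C$ satisfy $\sup_qr(a_q)<r(b)<\infty$, and assume that the set
\[I=\{n>r(b): b^{n,i}=a_i\text{ for all }i\in\NN\}\]
is infinite. Then $h_b$ belongs to the weak$^*$ closure of $\spn\{f_q:q\in\NN\}$.
\end{lem}
\begin{proof}
Let $g$ be an envelope and put $B=4\lnorm g$. We use the notation of lemma \ref{Averages}, so $2\lnorm{D_k}\le B$ for all $k\in K$. By (\ref{estA}), for all $a\in C$ and $m\in\omega$,
\begin{equation}\label{offdiag}
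|u_k(z_{a,m})|\le\sigma_{\kappa(a|m)}(D_k^*)+B\,\kappa(a|m)^{-1/2}.
\end{equation}

\begin{claim}\label{Diagonal}
If $n\in I$ and $k=\kappa(b|n)$, then $|u_k(z_{b,n})-1|\le Bk^{-1/2}$.
\end{claim}
\begin{proof}[Proof of claim]
The points $a_1,\dots,a_k$ are distinct and have rank less than $r(b)$, so $n$ is active for $b$. They are $l$-separated for $l=\lambda(b,n)$, and $D_k(a_i)=k^{-1/2}$ for $i\le k$. Hence
\[u_k(z_{b,n})-1=k^{-1/2}\sum_{i=1}^k\big(u_k(y_{a_i,l})-D_k(a_i)\big).\]
The claim follows from (\ref{estB}).
\end{proof}

Fix $a\in C$ and $p\in\omega$. Let $n\in I$ be so large that $n\ge p$ and, in case $a\neq b$, also $a|n\neq b|n$. Put $k=\kappa(b|n)$. By (\ref{expansion}),
\[u_k(y_{a,p})=D_k(a)+\sum_{m\ge p}u_k(z_{a,m}).\]
Since $\kappa$ is injective, $\kappa(a|m)=k$ holds exactly when $a=b$ and $m=n$. If this term is present, we apply claim \ref{Diagonal} to it. To all other terms we apply (\ref{offdiag}). This gives
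\begin{equation}\label{final}
|u_k(y_{a,p})-\one_b(a)|\le(g_1+B)k^{-1/2}+\eta_k+B\rho(a,p).
\end{equation}

By theorem \ref{Structure} and lemma \ref{Averages}, $\|u_k\|\le6\lnorm g$. Let $u\in N^\perp$ be a weak$^*$ cluster point of the sequence $(u_{\kappa(b|n)})_{n\in I}$. As $n\to\infty$ we have $\kappa(b|n)\to\infty$, so (\ref{final}) yields
\[|u(y_{a,p})-\one_b(a)|\le B\rho(a,p)\quad\text{for all $a$ and $p$.}\]
Letting $p\to\infty$, we get $d_u=\one_b$. Hence $u=h_b$.
\end{proof}

\begin{thrm}\label{MainTheorem}
The space $X$ of definition \ref{SpaceDef} is separable and $X^*$ is nonseparable. If $M_0$ and $M_1$ are thin subspaces of $X^*$, then $X^*/\overline{M_0+M_1}$ has density $\cont$.
\end{thrm}
\begin{proof}
The first assertion is contained in the previous section. For $\iota=0,1$, lemma \ref{FindRegular} gives a regular sequence in $M_\iota^\perp$, with marked points $(a^\iota_q)_q$. Choose $j\in\omega$ larger than the ranks of all these points. Let $Q$ be the set of $b\in C$ such that $r(b)=j$ and
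\[b^{n,i}=a_i^\iota\quad\text{whenever }n>j,\ n\equiv\iota\ (\mathrm{mod}\ 2)\text{ and }i\in\NN.\]
The condition on the rank prescribes the coordinates $0,\dots,j$ of $b$. The other conditions prescribe the coordinates $2^{n+1}3^i5^p$ with $n>j$, each exactly once, and these are all larger than $j$. So the conditions are consistent. The odd coordinates larger than $j$ remain free, and hence $|Q|=\cont$.

The spaces $M_\iota^\perp$ are weak$^*$ closed. By lemma \ref{Limit}, $h_b\in M_0^\perp\cap M_1^\perp$ for every $b\in Q$. By corollary \ref{Biorth}, $h_b(y_{b,0}-y_{a,0})=1$ for distinct $a,b\in Q$. So the images of the $y_{b,0}$, $b\in Q$, in $X^*/\overline{M_0+M_1}$ are at mutual distance at least $1/3$. The density of this quotient is thus at least $\cont$, and it is at most $|X^*|=\cont$.
\end{proof}

\begin{cor}\label{NoSystem}
Let $Z$ be a nonseparable quotient of $X^*$. Then $Z$ is not a direct sum of two nonseparable closed subspaces, and $Z$ has no fundamental biorthogonal system. In particular, every long Schauder basis of a quotient of $X^*$ is countable.
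\end{cor}
\begin{proof}
Let $Z_0,Z_1$ be closed subspaces of $Z$ with $Z/Z_0$ and $Z/Z_1$ nonseparable. Their preimages in $X^*$ are thin, so $Z_0+Z_1$ is not dense in $Z$. This gives the first statement.

Suppose that $(x_\gamma,f_\gamma)_{\gamma\in\Gamma}$ is a fundamental biorthogonal system in $Z$. Then $\Gamma$ is uncountable. Split it into uncountable sets $\Gamma_0,\Gamma_1$ and put $Z_\iota=\overline{\spn}\{x_\gamma:\gamma\in\Gamma_\iota\}$. The pairs indexed by $\Gamma_{1-\iota}$ induce an uncountable biorthogonal system in $Z/Z_\iota$, so this quotient is nonseparable. But $Z_0+Z_1$ is dense, a contradiction.
\end{proof}

\begin{cor}\label{Predual}
The space $Y=X^*/N$ is nonseparable, and $Y^*$ is isomorphic to $\ell_{2,1}(C)$. Thus $Y^*$ is weakly compactly generated and has a symmetric basis of size $\cont$, while no nonseparable quotient of $Y$ has a fundamental biorthogonal system.
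\end{cor}
\begin{proof}
We have $Y^*=N^\perp$, so theorem \ref{Structure} identifies $Y^*$. By H\"older's inequality, the inclusion of the reflexive space $\ell_{3/2}(C)$ into $\ell_{2,1}(C)$ is bounded. It has dense range, so $Y^*$ is weakly compactly generated. The rest follows from corollaries \ref{Biorth} and \ref{NoSystem}.
\end{proof}

Weakly compactly generated spaces have fundamental biorthogonal systems (see \cite{HMVZ}), so every weakly compactly generated quotient of $Y$ is separable. The space of Johnson and Lindenstrauss \cite{JL} also has a weakly compactly generated dual without being weakly compactly generated, but it has $\ell_2(\cont)$ as a quotient.

\begin{cor}\label{HigherDuals}
For every $n\ge1$ there is a Banach space $E$ such that $E^{(n-1)}$ is separable, $E^{(n)}$ is nonseparable, and no nonseparable quotient of $E^{(n)}$ has a fundamental biorthogonal system. Here $E^{(n)}$ is the $n$-th dual of $E$.
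\end{cor}
\begin{proof}
First let $S$ be a separable space. If $M\subset S\oplus X^*$ is a closed subspace with nonseparable quotient, then $\overline{S+M}=S\oplus M'$ with $M'$ thin. So theorem \ref{MainTheorem} and corollary \ref{NoSystem} remain true with $S\oplus X^*$ in place of $X^*$.

Lindenstrauss \cite{Li} proved that every separable Banach space is isomorphic to $F^{**}/F$ for some separable $F$. Put $E_0=X$, and choose separable spaces $E_{m+1}$ with $E_{m+1}^{**}/E_{m+1}\cong E_m$. Then $E_{m+1}^{**}$ is separable. Since a dual space is complemented in its bidual, $E_{m+1}^{***}\cong E_{m+1}^*\oplus E_m^*$, and so
\[E_{m+1}^{(i+2)}\cong E_{m+1}^{(i)}\oplus E_m^{(i)}\qquad(i\ge1).\]
By induction on $m$, $E_m^{(2m)}$ is separable and $E_m^{(2m+1)}\cong S_m\oplus X^*$ with $S_m$ separable. Choose $m$ with $2m+1\ge n$ and take $E=E_m^{(2m+1-n)}$.
\end{proof}

\section{Reformulations and open questions}

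A closed subspace $M\subset X^*$ is thin exactly when the unit ball of $M^\perp$ is not weak$^*$ metrizable. So theorem \ref{MainTheorem} has the following dual form.

\begin{thrm}
If two weak$^*$ closed subspaces of $X^{**}$ have unit balls that are not weak$^*$ metrizable, then so does their intersection.
\end{thrm}

The statement extends to finitely many subspaces, but not to countably many. Indeed, let $M_j$ be the closed span of the $y_{a,n}$ with $r(a)<j$ or $a=\zero$. Each $M_j$ is thin by corollary \ref{Biorth}, and their union is dense by lemma \ref{SpanLemma}.

Next we show that the position of $\ell_1$ in our example is forced. We need the tree form of theorem \ref{ADKThm}. It is obtained in \cite{ADK}, building on Todorcevic's work on compact sets of the first Baire class \cite{To99}.

\begin{thrm}\label{TreeForm} (\cite{ADK}, \cite{To99})
Let $E$ be a separable space that does not contain $\ell_1$ and has nonseparable dual. Then there is a bounded family $(x_t)_{t\in T}$ in $E$ such that, for each $b\in C$, the sequence $(x_{b|n})_n$ converges weak$^*$ to some $\varphi_b\in E^{**}\setminus\{0\}$, and $(\varphi_b(x^*))_{b\in C}\in c_0(C)$ for each $x^*\in E^*$.
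\end{thrm}

In the proof below, a perfect set is selected by uniformization followed by Mycielski's theorem. This argument is taken from \cite{ADK}. Hjorth and Souldatos \cite{HS} use the same two tools for countable models.

\begin{thrm}\label{Positive}
Let $E$ be separable with $E^*$ nonseparable. Assume that $E$ contains $\ell_1$, or that $E^{**}$ does not contain $\ell_1$. Then $E^*$ has a quotient with an unconditional basis of size $\cont$, and $E^*$ has a fundamental biorthogonal system.
\end{thrm}
\begin{proof}
Since $|E^*|=\cont$, the second conclusion follows from the first by theorem \ref{PlichkoThm}.

\textbf{Case I:} $E$ contains $\ell_1$. Then $\ell_\infty$ is a quotient of $E^*$, and $\ell_2(\cont)$ is a quotient of $\ell_\infty$ by a theorem of Rosenthal \cite{Ro}.

\textbf{Case II:} $E^{**}$ does not contain $\ell_1$. Take $(\varphi_b)$ from theorem \ref{TreeForm}, and give $B_{E^*}$ the weak$^*$ topology. The map $(b,x^*)\mapsto\varphi_b(x^*)$ is Borel on $C\times B_{E^*}$, being a pointwise limit of continuous maps.

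Let $m\in\NN$, $\alpha\in\QQ^m$ and $q\in\QQ$. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a map $S:C^m\to B_{E^*}$, measurable for the $\sigma$-algebra generated by the analytic sets, such that
\[\Big\|\sum_i\alpha_i\varphi_{b_i}\Big\|>q\quad\text{implies}\quad\sum_i\alpha_i\varphi_{b_i}\big(S(b_1,\dots,b_m)\big)>q.\]
The set $\{(b_1,\dots,b_m,a):\varphi_a(S(b_1,\dots,b_m))\neq0\}$ has the Baire property, and its sections in the last variable are countable. By the Kuratowski--Ulam theorem it is meager. There are countably many such sets. By Mycielski's theorem \cite[19.1]{Ke}, there is a Cantor set $Q\subset C$ such that no tuple of distinct points of $Q$ lies in any of them.

For finite $F\subset Q$ put
\[B_F=\{x^*\in B_{E^*}:\varphi_a(x^*)=0\text{ for all }a\in Q\setminus F\}.\]
By the choice of $Q$,
\begin{equation}\label{norming}
\|\varphi\|=\sup\{\varphi(x^*):x^*\in B_F\}\quad\text{for }\varphi\in\spn\{\varphi_b:b\in F\}.
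\end{equation}
Hence deleting terms from a finite linear combination of the $\varphi_b$, $b\in Q$, does not increase its norm. So $(\varphi_b)_{b\in Q}$ is an unconditional basis of its closed span $G$. Let $\psi_b\in G^*$ be the coordinate functionals.

The $\psi_b$ span a dense subspace of $G^*$. Otherwise some $\psi\in G^*$ would be bounded below by a positive number on a bounded sequence of disjointly supported vectors. By unconditionality, that sequence would be equivalent to the unit vector basis of $\ell_1$. Thus $(\psi_b)_{b\in Q}$ is an unconditional basis of $G^*$.

Define $J:E^*\to G^*$ by $(Jx^*)(\varphi)=\varphi(x^*)$. The set $J(B_F)$ is a convex subset of the unit ball of $\spn\{\psi_b:b\in F\}$. By (\ref{norming}) and the separation theorem, it is dense in that ball. So $J(B_{E^*})$ is dense in $B_{G^*}$, and $J$ is onto.
\end{proof}

Two questions about nonseparable $E$ are left open. We do not know whether $E^*$ must have a fundamental biorthogonal system when $E^{**}$ does not contain $\ell_1$. Nor do we know whether $E^*$ always has a quotient of density $\dens E$ with a long Schauder basis. By corollary \ref{NoSystem}, $\dens E$ cannot in general be replaced by $\dens E^*$ in the second question.

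\begin{thebibliography}{99}
\bibitem{ADK} S. A. Argyros, P. Dodos and V. Kanellopoulos, \emph{Unconditional families in Banach spaces}, Math. Ann. \textbf{341} (2008), 15--38.
\bibitem{AT} S. A. Argyros and A. Tolias, \emph{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. \textbf{170} (2004), no. 806.
\bibitem{DHR} S. Dantas, P. H\'ajek and T. Russo, \emph{Smooth and polyhedral norms via fundamental biorthogonal systems}, arXiv:2201.03379.
\bibitem{DJ} W. J. Davis and W. B. Johnson, \emph{On the existence of fundamental and total bounded biorthogonal systems in Banach spaces}, Studia Math. \textbf{45} (1973), 173--179.
\bibitem{DLT} P. Dodos, J. Lopez-Abad and S. Todorcevic, \emph{Banach spaces and Ramsey theory: some open problems}, arXiv:1006.2668.
\bibitem{DJP} A. Dow, H. Junnila and J. Pelant, \emph{Chain conditions and weak topologies}, Topology Appl. \textbf{156} (2009), 1327--1344.
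\bibitem{Fe} V. Ferenczi, \emph{Quotient hereditarily indecomposable Banach spaces}, Canad. J. Math. \textbf{51} (1999), 566--584.
\bibitem{Go} W. T. Gowers, \emph{A Banach space not containing $c_0$, $\ell_1$ or a reflexive subspace}, Trans. Amer. Math. Soc. \textbf{344} (1994), 407--420.
\bibitem{Ha} J. Hagler, \emph{A counterexample to several questions about Banach spaces}, Studia Math. \textbf{60} (1977), 289--308.
\bibitem{HMVZ} P. H\'ajek, V. Montesinos Santaluc\'{\i}a, J. Vanderwerff and V. Zizler, \emph{Biorthogonal Systems in Banach Spaces}, Springer, New York, 2008.
\bibitem{HS} G. Hjorth and I. A. Souldatos, \emph{Independently axiomatizable $\mathcal{L}_{\omega_1,\omega}$ theories}, J. Symbolic Logic \textbf{74} (2009), 1273--1286.
\bibitem{JL} W. B. Johnson and J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. \textbf{17} (1974), 219--230.
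\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.
\bibitem{Li} J. Lindenstrauss, \emph{On James's paper ``Separable conjugate spaces''}, Israel J. Math. \textbf{9} (1971), 279--284.
\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. \textbf{54} (1975), 81--105.
\bibitem{MR} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.
\bibitem{OR} E. Odell and H. P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. \textbf{20} (1975), 375--384.
\bibitem{OAI} OpenAI, \emph{Relative independence of the separable quotient problem}, preprint, September 2026, github.com/openai/math.
\bibitem{Ro} H. P. Rosenthal, \emph{On quasi-complemented subspaces of Banach spaces, with an appendix on compactness of operators from $L^p(\mu)$ to $L^r(\nu)$}, J. Funct. Anal. \textbf{4} (1969), 176--214.
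\bibitem{St} C. Stegall, \emph{The Radon--Nikodym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. \textbf{206} (1975), 213--223.
\bibitem{To99} S. Todorcevic, \emph{Compact subsets of the first Baire class}, J. Amer. Math. Soc. \textbf{12} (1999), 1179--1212.
\bibitem{To06} S. Todorcevic, \emph{Biorthogonal systems and quotient spaces via Baire category methods}, Math. Ann. \textbf{335} (2006), 687--715.
\end{thebibliography}
\end{document}
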